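# A short proof that weighted metrics generate the final topology of the Ran space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douteau and Labeye proved that, for a locally compact metric space $M$, the balls of their weighted metrics form a basis of the final topology on the space of finite subsets of $M$. They expected that a simpler proof exists and that local compactness is unnecessary. We give a one-page proof from the definitions, and we show that the conclusion fails for every metric space that is not locally compact. We also give short proofs of their completeness and conicality theorems.

## 1. Statement and background

Let $(M,d)$ be a metric space. Let $\operatorname{Ran}(M)$ be the set of its nonempty finite subsets, with the Hausdorff metric
$$h(Y,Z)=\max\Big\{\max_{y\in Y}d(y,Z),\ \max_{z\in Z}d(z,Y)\Big\}.$$
Define $\pi_n:M^n\to\operatorname{Ran}(M)$ by $\pi_n(y_1,\dots,y_n)=\{y_1,\dots,y_n\}$. A set is open in the **final topology** if its preimage under every $\pi_n$ is open.

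A **weight** is a nondecreasing function $\omega:\{1,2,\dots\}\to[1,\infty)$ with $\omega(1)=1$. A **correspondence** from $Y$ to $Z$ is a set $R\subset Y\times Z$ that projects onto both factors. Put $\ell(R)=\sum_{(y,z)\in R}d(y,z)$. The **weighted distance** of [DL] is
$$d^\omega(Y,Z)=\inf\sum_{i=1}^k\omega(|R_i|)\,\ell(R_i).$$
The infimum runs over all finite chains $Y=Y_0,\dots,Y_k=Z$ in $\operatorname{Ran}(M)$, where $R_i$ is a correspondence from $Y_{i-1}$ to $Y_i$.

The main theorem of [DL] is the following (Theorem 1 there, proved in §5.2).

**Theorem A (Douteau–Labeye).** *If $M$ is locally compact, the open balls of the metrics $d^\omega$, over all weights $\omega$, form a basis of the final topology. Consequently, $\operatorname{Ran}(M)$ with its final topology is the limit of the topological spaces $(\operatorname{Ran}(M),d^\omega)$.*

### Previous proofs

The proof in [DL] rests on a normal form for chains: every chain can be replaced, at no extra cost, by a sequence of merges, then a bijection, then a sequence of splittings. This takes six lemmas and four corollaries [DL, §§2.2–2.3]. The normal form is used to trap a ball inside an increasing union of compact sets when $M$ is compact. A localization argument then gives the general case.

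I know of no other proof of Theorem A in the literature. The closest general result is due to Banakh and Repovš. They show that the topological and uniform direct limits of a tower of locally compact uniform spaces have the same topology [BR, Proposition 5.4]. They also describe the uniform direct limit by chain pseudometrics [BR, Theorem 1.4]. Their argument likewise puts chains into a descending-then-ascending normal form [BR, Lemma 2.1], derives a basis from it [BR, Theorem 1.1], and builds increasing compact sets. To deduce Theorem A this way, one must also identify the topologies on the stages of the tower and compare their pseudometrics with $d^\omega$.

### What is new

Section 2 proves Theorem A in full, with no cited results. **No chain is rearranged or shortened.** The normal form is replaced by one inequality, which only has to be checked on a single correspondence. Compactness is still used once per cardinality, as in [DL] and [BR], but only to bound a positive continuous function away from zero. There is no reduction to compact $M$ and no special case for singletons. The proof also produces a basis that does not mention chains (Corollary 2).

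The inequality concerns classical quantities $s_n$. They are twice the packing radii of Grove and Markvorsen [GM]. On sets of at most $n$ points, $s_n$ is the "minimum separation", which is known to be 2-Lipschitz for $h$ [A, Lemma 2.6]. Our observation is that $s_n$ is $1/\omega(n)$-Lipschitz for $d^\omega$ on all of $\operatorname{Ran}(M)$.

The remaining sections are supplements and are not used for Theorem A.

- Section 3 proves the converse of Theorem A. Hence the removal of local compactness expected in [DL], after Theorem 1, is impossible.
- Section 4 derives the completeness theorem of [DL] from the same inequality, without assuming local compactness.
- Section 5 gives a short proof of their conicality theorem.

## 2. Proof of Theorem A

Reversing and concatenating chains shows that $d^\omega$ is symmetric and satisfies the triangle inequality. Every correspondence $R$ from $Y$ to $Z$ satisfies $h(Y,Z)\le\ell(R)$. Summing along chains gives
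$$h\le d^\omega, \tag{1}$$
so $d^\omega$ is a metric. For $y,z\in M^n$, the correspondence $\{(y_i,z_i):1\le i\le n\}$ gives
$$d^\omega(\pi_n y,\pi_n z)\le\omega(n)\sum_{i=1}^n d(y_i,z_i). \tag{2}$$
Thus every $\pi_n$ is continuous for $d^\omega$. So *every open $d^\omega$-ball is open in the final topology*.

For $n\ge2$ define
$$s_n(Y)=\max_{y_1,\dots,y_n\in Y}\ \min_{i<j}d(y_i,y_j),$$
where repetitions among the $y_i$ are allowed. Then $s_n(Y)>0$ if $|Y|\ge n$, and $s_n(Y)=0$ otherwise.

**Lemma 1.** *For every metric space $M$, every weight $\omega$ and every $n\ge2$,*
$$\omega(n)\,|s_n(Y)-s_n(Z)|\le d^\omega(Y,Z).$$

*Proof.* By symmetry and summation along chains, it suffices to prove
$$\omega(n)\big(s_n(Y)-s_n(Z)\big)\le\omega(|R|)\,\ell(R)$$
for a correspondence $R$ from $Y$ to $Z$. If $|Y|<n$, the left side is at most $0$.

Otherwise $|R|\ge|Y|\ge n$, so $\omega(|R|)\ge\omega(n)$. Take distinct points $y_1,\dots,y_n$ attaining $s_n(Y)$, and choose $z_i$ with $(y_i,z_i)\in R$. For $i<j$,
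$$d(z_i,z_j)\ge d(y_i,y_j)-d(y_i,z_i)-d(y_j,z_j)\ge s_n(Y)-\ell(R).$$
Hence $s_n(Y)-s_n(Z)\le\ell(R)$. ∎

By (1) and Lemma 1, the functions $h(X,\cdot)$ and $s_n$ are continuous for any $d^\omega$. They are therefore continuous for the final topology.

**Proof of Theorem A.** In $\operatorname{Ran}(M)$, "open" and "closed" now refer to the final topology. Let $U$ be open, and let $X=\{x_1,\dots,x_m\}\in U$ with $|X|=m$. We must find a weighted ball about $X$ inside $U$.

Choose $r>0$ so small that the closed balls $K_i=\overline B(x_i,r)$ are compact and pairwise disjoint, and $\pi_m(K_1\times\dots\times K_m)\subset U$. Put $K=K_1\cup\dots\cup K_m$ and
$$F_m=\{Y\notin U: h(X,Y)\le r\}.$$
This set is closed. Each of its members lies in $K$ and meets every $K_i$. Each has more than $m$ points, since a set consisting of one point from each $K_i$ belongs to $U$.

Set $\omega(1)=\dots=\omega(m)=1$. For $n>m$ we choose $\omega(n)\ge\omega(n-1)$ recursively, so that every member of the closed set
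$$F_n=\{Y\in F_{n-1}:\ \omega(n)s_n(Y)\le r\}$$
has more than $n$ points.

To do this, note that $\pi_n^{-1}(F_{n-1})$ is a closed subset of $K^n$, hence compact. The continuous function $s_n\circ\pi_n$ is positive on it, because members of $F_{n-1}$ have at least $n$ points. Take $\omega(n)$ so large that $\omega(n)\,s_n\circ\pi_n>r$ on this compact set. Then $F_n$ has no member with at most $n$ points, as required.

Suppose that $d^\omega(X,Y)<r$. Since $s_n(X)=0$ for $n>m$, inequality (1) and Lemma 1 give
$$h(X,Y)<r\qquad\text{and}\qquad\omega(n)s_n(Y)<r\quad\text{for all }n>m. \tag{3}$$
If $Y\notin U$, then (3) puts $Y$ in every $F_n$, which is impossible for a finite set. So the $d^\omega$-ball of radius $r$ about $X$ lies in $U$. This proves that the weighted balls form a basis.

The limit in the statement is taken along identity maps, with weights preordered by eventual domination. This preorder is directed, since the maximum of two weights is a weight. The limit is therefore the set $\operatorname{Ran}(M)$ with the topology generated by all weighted balls, which is the final topology. ∎

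**Corollary 2.** *Let $M$ be locally compact and $|X|=m$. The sets*
$$\{Y:\ h(X,Y)<r,\ \ s_n(Y)<\varepsilon_n\text{ for all }n>m\},\qquad r,\varepsilon_{m+1},\varepsilon_{m+2},\ldots>0,$$
*form a basis of open neighbourhoods of $X$ in the final topology.*

*Proof.* These sets contain $X$. They are open because, on the image of $\pi_k$, the conditions with $n>k$ hold automatically. The proof above shows that (3) implies $Y\in U$, so we may take $\varepsilon_n=r/\omega(n)$. ∎

## 3. Local compactness is necessary

**Theorem B.** *If $p\in M$ has no compact neighbourhood, then some neighbourhood of $\{p\}$ in the final topology contains no weighted ball about $\{p\}$. Hence the weighted balls form a basis of the final topology if and only if $M$ is locally compact.*

The proof adapts the double-sequence construction commonly used to show that direct limits need not commute with products. See [HSTH] for that phenomenon, and [CL] for an instance involving finite subsets.

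*Proof.* For each $n\ge1$, the closed ball $\overline B(p,1/n)$ is not compact. So it contains a sequence $(a_{n,k})_{k\ge1}$ with no subsequence converging in $M$. We may assume $a_{n,k}\ne p$ for all $k$.

Every ball about $p$ is infinite, so we can choose sets $A_{n,k}\subset B(p,1/k)$ with exactly $n$ points. Put
$$Y_{n,k}=A_{n,k}\cup\{a_{n,k}\},\qquad F=\{Y_{n,k}:n,k\ge1\}.$$
Then $\{p\}\notin F$.

*The set $F$ is closed in the final topology.* Fix $j$, and consider a sequence in $\pi_j^{-1}(F)$ that converges in $M^j$. All coordinates of its terms lie in one compact set $C\subset M$. If a term maps to $Y_{n,k}$, then $n\le j$ and $a_{n,k}\in C$. Only finitely many pairs $(n,k)$ satisfy these conditions, and $\pi_j$ has finite fibres. So the sequence takes finitely many values, and its limit lies in $\pi_j^{-1}(F)$.

*Every weighted ball about $\{p\}$ meets $F$.* Applying (2) twice, through the set $\{p,a_{n,k}\}$, gives
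$$d^\omega(\{p\},Y_{n,k})\le\frac{\omega(2)}{n}+\frac{n\,\omega(n+1)}{k}.$$
This can be made arbitrarily small by choosing first $n$ and then $k$.

The complement of $F$ is the required neighbourhood. ∎

For example, the conclusion of Theorem A fails for $\mathbb Q$ and for every infinite-dimensional normed space.

## 4. Completeness

The next result is stated in [DL, Theorem 2] for complete, locally compact $M$. We use one standard fact: the nonempty compact subsets of a complete metric space form a complete space under $h$ [BBI, §7.3].

**Theorem C.** *If $M$ is complete, then the uniformity on $\operatorname{Ran}(M)$ generated by all the metrics $d^\omega$ is complete.*

*Proof.* Let $(Y_\alpha)$ be a net that is Cauchy for every $d^\omega$. By Lemma 1, the limits $t_n=\lim_\alpha s_n(Y_\alpha)$ exist, and for every weight $\omega$,
$$\sup_{n\ge2}\ \omega(n)\,|s_n(Y_\alpha)-t_n|\longrightarrow0. \tag{4}$$
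For fixed $\alpha$ we have $s_n(Y_\alpha)=0$ for large $n$. So (4) shows that the sequence $(\omega(n)t_n)_n$ is bounded for every weight.

Choose a weight with $\omega(n)\ge n/t_n$ whenever $t_n>0$. Boundedness then yields an $m\ge1$ such that $t_n=0$ for all $n>m$. Now, for any weight $\omega$, applying (4) to the weight $2^{n-1}\omega(n)$ gives
$$\sum_{n>m}\omega(n)s_n(Y_\alpha)\longrightarrow0. \tag{5}$$

Starting from $Y_\alpha$, repeatedly delete one point of a closest pair until at most $m$ points remain. Call the result $Y'_\alpha$. It does not depend on any weight. By (2), a deletion from an $n$-point set $W\subset Y_\alpha$ moves it a $d^\omega$-distance of at most
$$\omega(n)s_n(W)\le\omega(n)s_n(Y_\alpha).$$
So (5) gives $d^\omega(Y_\alpha,Y'_\alpha)\to0$ for every $\omega$.

By (1), the net $(Y'_\alpha)$ is $h$-Cauchy. It therefore converges under $h$ to a nonempty compact set $X$. We have $|X|\le m$, since otherwise every set sufficiently close to $X$ would have more than $m$ points.

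Pair each point of $X$ with a nearest point of $Y'_\alpha$, and each point of $Y'_\alpha$ with a nearest point of $X$. This is a correspondence with at most $2m$ pairs, so
$$d^\omega(X,Y'_\alpha)\le2m\,\omega(2m)\,h(X,Y'_\alpha)\longrightarrow0.$$
Hence $Y_\alpha\to X$ for every $d^\omega$. ∎

## 5. Conicality

For a nonempty space $L$, let $c(L)$ be the set $[0,1)\times L$ with $\{0\}\times L$ collapsed to an apex. It carries the *teardrop topology*: the subset $(0,1)\times L$ is open and has its product topology, and the sets $\{t<\varepsilon\}$ form a neighbourhood basis at the apex.

The space $(\operatorname{Ran}(M),d^\omega)$ is **conically stratified** if each $X$, say with $|X|=m$, has a neighbourhood homeomorphic to $E\times c(L)$, where:

- $E$ is an open neighbourhood of $X$ among the $m$-point sets;
- $L$ has a labelling $\lambda:L\to\{m+1,m+2,\dots\}$ for which all the sets $\{\lambda\ge n\}$ are open;
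- the set corresponding to $(e,[t,Z])$ has $m$ points if $t=0$, and $\lambda(Z)$ points if $t>0$.

**Theorem D** ([DL, Theorem 6]). *If $M$ is a Riemannian manifold with its distance function, then $(\operatorname{Ran}(M),d^\omega)$ is conically stratified for every weight $\omega$.*

As in [CL] and [DL, §7], we centre and rescale clusters of points. The simplification is to do this in a model space where translations are isometries and dilations scale distances exactly.

*Proof.* The case of dimension $0$ is trivial. Let $V=\mathbb R^q$ with $q=\dim M\ge1$, and fix $X=\{x_1,\dots,x_m\}$ with $|X|=m$.

**The model.** Let $T=\operatorname{Ran}(V)^m$. Write $|Z|=\sum_i|Z_i|$ and $o=(\{0\},\dots,\{0\})$. A *step* from $Z$ to $Z'$ is a tuple of correspondences $R_i$ from $Z_i$ to $Z'_i$. Its cost is
$$\omega\Big(\sum_i|R_i|\Big)\sum_i\ell(R_i).$$
Let $D$ be the infimum of the total cost over chains of steps. As in (1), $D(Z,Z')\ge\max_i h(Z_i,Z'_i)$, so $D$ is a metric.

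For $t>0$ and $v\in V^m$, put $tZ+v=(tZ_i+v_i)_i$. Applying this bijection to chains gives
$$D(tZ+v,\,tZ'+v)=t\,D(Z,Z'). \tag{6}$$
For fixed $Z$, the map $(t,v)\mapsto tZ+v$ is continuous, as one sees by moving all the points in a single step. With (6), this shows that $(t,v,Z)\mapsto tZ+v$ is jointly continuous.

**The model is a product with a cone.** Let $b(Z)\in V^m$ have as its $i$-th entry the coordinatewise minimum of $Z_i$. The map $b$ is continuous for the Hausdorff metrics, hence for $D$. It satisfies $b(tZ+v)=t\,b(Z)+v$. Put
$$T_0=b^{-1}(0),\qquad L=\{Z\in T_0:D(o,Z)=1\}.$$
We have two homeomorphisms:

- $V^m\times T_0\to T$, given by $(v,Z)\mapsto Z+v$, with inverse $Z\mapsto(b(Z),\,Z-b(Z))$;
- $(0,\infty)\times L\to T_0\setminus\{o\}$, given by $(t,Z)\mapsto tZ$, with inverse $Z\mapsto(D(o,Z),\,Z/D(o,Z))$.

Write $0Z=o$. Since $D(o,tZ)=t$ for $Z\in L$, the map $[t,Z]\mapsto\varepsilon tZ$ is a homeomorphism from the teardrop cone $c(L)$ onto the open $\varepsilon$-ball about $o$ in $T_0$. The only $Z\in T_0$ with $|Z|=m$ is $o$. So $\lambda(Z)=|Z|$ exceeds $m$ on $L$.

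**The model describes a neighbourhood of $X$.** Choose $r>0$ so small that $d(x_i,x_j)\ge3r$ for $i\ne j$, and normal coordinates give bijections
$$\varphi_i:B_V(0,r)\to B_M(x_i,r),\qquad\varphi_i(0)=x_i,$$
that are bi-Lipschitz with a common constant $C$. Then $\Phi(Z)=\bigcup_i\varphi_i(Z_i)$ is a cardinality-preserving bijection between the open sets
$$N=\{Z\in T:\max_i h(Z_i,\{0\})<r\}\quad\text{and}\quad N'=\{Y:h(X,Y)<r\}.$$

A sufficiently cheap chain starting at a given $Z\in N$ stays in $N$. Applying the $\varphi_i$ turns it into a chain in $\operatorname{Ran}(M)$ of at most $C$ times the cost. So $\Phi$ is continuous.

Conversely, a chain starting at $Y\in N'$ and costing less than $r-h(X,Y)$ stays in $N'$. Its correspondences pair only points at distance less than $r$, which must lie in the same ball $B_M(x_i,r)$. Each correspondence therefore splits into $m$ correspondences, one for each ball. Applying the $\varphi_i^{-1}$ gives a chain in $T$ of at most $C$ times the cost. So $\Phi^{-1}$ is continuous.

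**Conclusion.** For a small open ball $E$ about $0$ in $V^m$ and a small $\varepsilon>0$, the map
$$E\times c(L)\to\operatorname{Ran}(M),\qquad(v,[t,Z])\mapsto\Phi(\varepsilon tZ+v),$$
is a homeomorphism onto an open neighbourhood of $X$. It gives the required cardinalities, and it identifies $E\times\{\text{apex}\}$ with the $m$-point sets in that neighbourhood. Finally, $\{\lambda\ge n\}$ is open in $L$, because $\{Y:|Y|\ge n\}=\{s_n>0\}$ is open for $n\ge2$ by Lemma 1. ∎

## References

[A] E. Akofor, *On Lipschitz retraction of finite subsets of normed spaces*, arXiv:1811.00603.

[BBI] D. Burago, Yu. Burago and S. Ivanov, *A Course in Metric Geometry*, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

[BR] T. Banakh and D. Repovš, *The topological structure of direct limits in the category of uniform spaces*, Topology Appl. 157 (2010); arXiv:0908.2228.

[CL] A. Cepek and D. Lejay, *On the topologies of the exponential*, arXiv:2107.11243.

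[DL] S. Douteau and M. Labeye, *Old and new structures on Ran spaces: Length structures, completeness, and conicality*, arXiv:2606.10952.

[GM] K. Grove and S. Markvorsen, *New extremal problems for the Riemannian recognition program via Alexandrov geometry*, J. Amer. Math. Soc. 8 (1995), 1–28.

[HSTH] T. Hirai, H. Shimomura, N. Tatsuuma and E. Hirai, *Inductive limits of topologies, their direct products, and problems related to algebraic structures*, J. Math. Kyoto Univ. 41 (2001), 475–505.
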